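\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
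\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The peak of the distance polynomial]{The peak of the distance
polynomial of a tree:\\ the Collins--Shor conjecture, and block graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham and Lov\'asz [\textit{Adv.\ Math.} 1978] conjectured that the
normalized coefficients of the distance characteristic polynomial of a
tree on $n$ nodes are unimodal, with peak at $\lfloor n/2 \rfloor$.
Collins [\textit{Discrete Appl.\ Math.} 1989] found that paths peak later,
and recorded a corrected conjecture of Shor: the peak lies between
$\lfloor n/2 \rfloor$ and $\lceil (1 - 1/\sqrt5) n \rceil$. Aalipour et
al.\ [\textit{Electron.\ J.\ Linear Algebra} 2018] proved unimodality, and
left the location of the peak open.

We prove the Collins--Shor conjecture for all trees. The lower bound
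follows from a positivity theorem that compares any tree with the star. The
upper bound follows from a comparison of the determinant with the
cofactor-sum, which places the peak of every tree within one step of the
peak of its Laplacian coefficients. We also show that the unnormalized
coefficients of a block graph peak between $\lfloor n/3 \rfloor$ and
$\lfloor (n-1)/2 \rfloor$, with both ends attained for every $n$. This
answers a question of Abiad, Brimkov, Hayat, Khramova and Koolen.

The main tool is a set of Graham--Hoffman--Hosoya type identities for the
characteristic polynomial, resembling those of Choudhury and Khare for the
determinant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\textit{Graphs are finite, simple and connected. A graph $G$ has $n$ nodes,
and $m := n-1$. Its distance matrix is $D_G := (\dist(i,j))_{i,j}$. The
star, path and complete graph on $n$ nodes are $S_n, P_n, K_n$. We write
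$\be$ for the all-ones vector, $\be_i$ for the standard basis vectors, $I$
for the identity matrix, and $J := \be\be^T$. The cofactor-sum of a square
matrix $A$ is $\cof(A) := \be^T \adj(A) \be$.}

\textit{A peak of a finite real sequence is any index at which the sequence
attains its maximum. A block graph is a graph whose blocks (maximal
connected subgraphs without cut-vertices) are all cliques. Thus trees are
the block graphs whose blocks are edges.}

\section{Framework and main results}\label{Sintro}

This paper concerns the coefficients of the \textit{distance polynomial}
\[
p_G(t) := -\det(tI - D_G) = \sum_{k=0}^{n-2} c_k(G)\, t^k - t^n .
\]
For a tree $T$, Graham and Pollak~\cite{GP} showed that $c_0(T) =
(n-1)2^{n-2}$, whatever the shape of $T$. Edelberg, Garey and
Graham~\cite{EGG} showed that $c_0(T), \dots, c_{n-2}(T)$ are positive.
Graham and Lov\'asz~\cite{GL} then expressed the \textit{normalized
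coefficients}
\[
d_k(T) := 2^{k+2-n} c_k(T), \qquad 0 \leq k \leq n-2,
\]
through counts of subforests, and conjectured that these numbers are
unimodal with peak $\lfloor n/2 \rfloor$. Collins~\cite{Collins} confirmed
this for stars, but showed that the peak of a path is near $(1 -
1/\sqrt5)n \approx 0.5528\, n$. She recorded the following replacement,
which she attributed to Shor. We state it with the rounding used
in~\cite{AAB,ABHKK,HR}.

\begin{conj}[Collins--Shor {\cite[Conjecture 9]{Collins}}]\label{Ccs}
For every tree $T$ on $n \geq 3$ nodes, the sequence $d_0(T), \dots,
d_{n-2}(T)$ is unimodal, with peak between $\lfloor n/2 \rfloor$ and
$\lceil (1 - 1/\sqrt5) n \rceil$.
\end{conj}

The strongest general result known to us is the following.

\begin{theorem}[Aalipour et al.~\cite{AAB}]\label{Taab}
For every tree $T$ on $n \geq 3$ nodes, the sequence $d_0(T), \dots,
d_{n-2}(T)$ is log-concave and unimodal. Its peak is at least $\lfloor
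(n-2)/(1 + \operatorname{diam} T) \rfloor$ and at most $\lceil 2n/3
\rceil$.
\end{theorem}

The same paper checks Conjecture~\ref{Ccs} by computer for $n \leq 20$.
Abiad, Brimkov, Hayat, Khramova and Koolen~\cite{ABHKK} extended
unimodality to block graphs, and asked where the peak lies in that
setting. Related matrices are treated in~\cite{JMS}, and another formula
for the coefficients $c_k(T)$ is given in~\cite{RSW}.

\subsection{Three invariants of a rooted graph}

Our approach resembles that of Choudhury and Khare~\cite{CK}, who build on Graham,
Hoffman and Hosoya~\cite{GHH}. The determinant of a distance matrix cannot
be computed from the determinants of the blocks alone. In~\cite{CK} it is
carried along with two companions, $\cof$ and a rooted invariant $\kappa$.
Together these obey simple rules at a cut-vertex, which are proved by
working over a field of rational functions, where the relevant matrices
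are invertible.

We do the same for the whole polynomial $p_G$. The companions now depend on
the shape of the graph. What we use is that their gluing rules preserve
certain cones of polynomials.

\begin{definition}\label{Dpair}
Let $t, \lambda$ be indeterminates. For polynomials $U = u_0 - 2u_1 \lambda
+ u_2 \lambda^2$ and $U' = u'_0 - 2u'_1 \lambda + u'_2 \lambda^2$ over
$\R(t)$, set
\[
\langle U, U' \rangle := u_0 u'_2 + u_2 u'_0 - 2 u_1 u'_1 .
\]
A \textbf{pair} $(A, \bh)$ consists of a matrix $A = tI + A_0$, with $A_0$
real symmetric, and a real vector $\bh$ of the same size. Its
\textbf{invariants} are
\[
\kappa := \det A, \qquad
W(\lambda) := (\bh - \lambda \be)^T \adj(A) (\bh - \lambda \be), \qquad
\gamma := \frac{\langle W, W \rangle}{2\kappa}.
\]
We write $W = w_0 - 2 w_1 \lambda + w_2 \lambda^2$, so that $w_2 =
\cof(A)$. The empty pair has $\kappa = 1$ and $W = \gamma = 0$.

The pair of a \textbf{rooted graph} $(G,v)$ is indexed by the $m$ nodes
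other than $v$, and is given by
\begin{equation}\label{Epair}
h_i := \dist(v,i), \qquad A_{ij} := t \delta_{ij} + h_i + h_j -
\dist(i,j).
\end{equation}
\end{definition}

\begin{remark}
Subtract $t$ from each diagonal entry of $D_G$ except the one at $v$. The
resulting matrix has determinant $(-1)^m W(0)$. Its $\kappa$-invariant in
the sense of \cite[Section 4]{CK}, with trivial multiplicative weights, is
$(-1)^m \kappa$. The additions here are the variable $\lambda$ and the
invariant $\gamma$, which let us move the root and recover $p_G$.
\end{remark}

\subsection{Main results}

Our first theorem, together with the unimodality in Theorem~\ref{Taab},
proves Conjecture~\ref{Ccs}. Its upper bound is slightly stronger than the
conjectured one.

\begin{utheorem}\label{Tmain}
Let $T$ be a tree with $n \geq 3$ nodes and $\ell$ pendant nodes. Every
peak $k$ of $d_0(T), \dots, d_{n-2}(T)$ satisfies
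\[
\Big\lfloor \frac n2 \Big\rfloor \ \leq\ k \ \leq\
\Big\lceil \Big( 1 - \frac{1}{\sqrt5} \Big) n - \frac{3}{10} -
\frac{\ell}{110} \Big\rceil .
\]
\end{utheorem}

By the results of Collins quoted above, the lower bound is attained for
every $n$, and the constant $1 - 1/\sqrt5$ cannot be reduced.

The lower bound comes from the next result. It shows that in the first half
of the sequence, the star has the smallest increments among all trees.

\begin{utheorem}\label{Tstar}
Let $T$ be a tree on $n \geq 3$ nodes. Then $p_T - p_{S_n}$ is a
nonnegative linear combination of polynomials $t^a (t+2)^b$ with $2a + b
\geq n-1$. Consequently,
\begin{equation}\label{Eincr}
d_k(T) - d_{k-1}(T) \ \geq\ d_k(S_n) - d_{k-1}(S_n) \ >\ 0, \qquad 1 \leq
k \leq \lfloor n/2 \rfloor .
\end{equation}
\end{utheorem}

The upper bound starts from a comparison of $\det$ with $\cof$, which holds
for a larger class of matrices.

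\begin{utheorem}\label{Tcof}
Let $n \geq 3$, and let $M$ be a real symmetric $n \times n$ matrix with
zero diagonal and with all other entries at least $1/4$. Suppose $M$ is
negative definite on $\be^\perp$. Write
\[
-\det(tI - M) = \sum_{k=0}^{n-2} a_k t^k - t^n, \qquad
\frac1n \cof(tI - M) = \sum_{k=0}^{n-1} f_k t^k ,
\]
and let $k_0$ be the smallest peak of $f_0, \dots, f_{n-1}$. Then $a_0,
\dots, a_{n-2}$ increases strictly up to index $k_0 - 1$, and decreases
strictly from index $k_0$ on. In particular, each of its peaks is $k_0 - 1$
or $k_0$.
\end{utheorem}

For trees, this locates the peak of each individual tree.

\begin{cor}\label{Claplace}
Let $T$ be a tree on $n \geq 3$ nodes with Laplacian matrix $L$, and let
$k_0$ be the smallest peak of the coefficients of $\det(I + tL)$. Every
peak $k$ of $d_0(T), \dots, d_{n-2}(T)$ is $k_0 - 1$ or $k_0$. Moreover,
\[
\lfloor \mu(T) \rfloor - 1 \leq k \leq \lceil \mu(T) \rceil, \qquad
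\text{where } \mu(T) := n - \tr (I + L)^{-1} .
\]
\end{cor}

\begin{remark}
Corollary~\ref{Claplace} does not give the lower bound in
Theorem~\ref{Tmain}. For the star, $\mu(S_n) = n/2 - 1/(n+1)$, so for even
$n$ the bound $\lfloor \mu \rfloor - 1$ is two short of the conjectured
value. This is why Theorem~\ref{Tstar} is needed.
\end{remark}

\subsection*{Organization of the paper}

Section~\ref{Sghh} contains the gluing rules for $\kappa, W, \gamma$. In
Section~\ref{Sstar} we use them to prove Theorem~\ref{Tstar}. In
Section~\ref{Scof} we prove Theorem~\ref{Tcof} and
Corollary~\ref{Claplace}, bound $\mu(T)$, and deduce Theorem~\ref{Tmain}.
Section~\ref{Sblock} contains our last main result, Theorem~\ref{Tblock},
which gives the sharp bounds for block graphs. Apart from standard linear
algebra, the only outside results used in the proofs are Newton's
inequalities and a theorem of Darroch. Both are stated in
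Section~\ref{Scof}.

\section{Graham--Hoffman--Hosoya identities for the distance polynomial,
and their applications}\label{Sghh}

The form in Definition~\ref{Dpair} satisfies
\begin{equation}\label{Eform}
\langle U, 1 \rangle = u_2, \qquad
\langle U, (\lambda - a)^2 \rangle = U(a), \qquad
\langle (\lambda - a)^2, (\lambda - b)^2 \rangle = (a-b)^2 .
\end{equation}
The squares $(\lambda - a)^2$ span the polynomials of degree at most two.
So by the last identity, the form is invariant under translation of
$\lambda$.

\begin{prop}\label{Pghh}
Let $(A,\bh)$, $(A_1, \bh_1)$, $(A_2, \bh_2)$ be pairs, with invariants
labelled accordingly.
\begin{enumerate}
\item The direct sum $(A_1 \oplus A_2, \bh_1 \oplus \bh_2)$ has invariants
\[
\kappa_1 \kappa_2, \qquad \kappa_2 W_1 + \kappa_1 W_2, \qquad
\kappa_2 \gamma_1 + \kappa_1 \gamma_2 + \langle W_1, W_2 \rangle .
\]
\item For $a \in \R$, the \emph{$a$-shift} $(A + 2aJ, \bh + a \be)$ has
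invariants
\[
\kappa + 2a w_2, \qquad W(\lambda - a) + 2a\gamma, \qquad \gamma .
\]
\item We have $\det(A - \bh \be^T - \be \bh^T) = \kappa - 2 w_1 - \gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
The matrix of any pair is invertible over $\R(t)$. Set
\[
q_0 := \bh^T A^{-1} \bh, \qquad q_1 := \be^T A^{-1} \bh, \qquad
q_2 := \be^T A^{-1} \be .
\]
Then $w_i = \kappa q_i$ and $\gamma = \kappa (q_0 q_2 - q_1^2)$.

(1) Under direct sums, $\kappa$ is multiplicative and $W/\kappa$ is
additive. The third formula follows by bilinearity, since $\langle W_i, W_i
\rangle = 2 \kappa_i \gamma_i$.

(2) The new determinant is $\kappa' = \kappa (1 + 2a q_2)$. Put $\by := \bh
- (\lambda - a) \be$. By the Sherman--Morrison formula, the new second
invariant is
\[
W' = \kappa'\, \by^T (A + 2aJ)^{-1} \by
= \kappa\, \by^T A^{-1} \by + 2a\kappa \big( q_2\, \by^T A^{-1} \by -
(\be^T A^{-1} \by)^2 \big).
\]
The first term is $W(\lambda - a)$. The expression in parentheses does not
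change when a multiple of $\be$ is added to $\by$, so it equals $q_0 q_2 -
q_1^2$. Hence $W' = W(\lambda - a) + 2a\gamma$. Finally, $\langle W', W'
\rangle = 2\kappa\gamma + 4a \gamma w_2 = 2 \kappa' \gamma$.

(3) The formula for the determinant of a rank-two update gives $\kappa
\big( (1 - q_1)^2 - q_0 q_2 \big)$, which equals $\kappa - 2w_1 - \gamma$.
\end{proof}

From now on we abbreviate
\[
s := t+2, \qquad u := t+1, \qquad \pi_r := u^{r-1}(u + r) \quad (r \geq 1).
\]
In particular, $\pi_1 = s$.

\subsection{Application 1: recovering the distance polynomial}

Let $(A, \bh)$ be the pair of a rooted graph $(G,v)$. Letting $i,j$
in~\eqref{Epair} range over all nodes, including $v$, gives the
\textit{extended pair} $(A^+, \bh^+)$. It is the direct sum of $(A,\bh)$
with the one-dimensional pair $(t, 0)$, whose invariants are $t, \lambda^2,
0$. Hence
\begin{equation}\label{Eplus}
\kappa^+ = t\kappa, \qquad W^+ = tW + \kappa \lambda^2, \qquad
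\gamma^+ = t\gamma + W(0).
\end{equation}
Since $tI - D_G = A^+ - \bh^+ \be^T - \be (\bh^+)^T$,
Proposition~\ref{Pghh}(3) gives
\begin{equation}\label{Erecover}
p_G = t\gamma + w_0 + 2t w_1 - t\kappa .
\end{equation}

\subsection{Application 2: attaching a pendant clique}

Suppose two rooted graphs are \textit{glued}, that is, their roots are
identified. If $i,j$ lie in different parts then $\dist(i,j) = h_i + h_j$,
so $A_{ij} = 0$. Thus gluing corresponds to the direct sum of pairs.

\begin{cor}\label{Cclique}
Let $(G,v)$ have invariants $\kappa, W, \gamma$, and let $G'$ be obtained
by gluing a copy of $K_{r+1}$ to $G$ at $v$. Then
\[
p_{G'} = \pi_r\, p_G + r u^{r-1} \big( t W(1) + (2t+1) \kappa \big).
\]
\end{cor}

\begin{proof}
The rooted clique has pair $(uI + J, \be)$, of size $r$. Its invariants are
\begin{equation}\label{Eclique}
\pi_r, \qquad r u^{r-1} (\lambda - 1)^2, \qquad 0 .
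\end{equation}
By Proposition~\ref{Pghh}(1) and~\eqref{Eform}, the invariants of $(G',v)$
are $\pi_r \kappa$, $\pi_r W + r u^{r-1} \kappa (\lambda-1)^2$, and $\pi_r
\gamma + r u^{r-1} W(1)$. Now apply~\eqref{Erecover} to $G$ and to $G'$.
\end{proof}

\subsection{Application 3: moving the root along an edge}

Define an $\R(t)$-linear operator on polynomials in $\lambda$ by
\[
(\Lambda U)(\lambda) := t\, U(\lambda - 1) + 2 U(0).
\]

\begin{cor}\label{Cmove}
Let $(G,v)$ have invariants $\kappa, W, \gamma$. Attach a new pendant node
$v'$ to $v$, and take $v'$ as the root. The new invariants are
\[
\kappa' = s\kappa + 2t w_2, \qquad
W' = \Lambda W + \kappa (\lambda - 1)^2 + 2t\gamma, \qquad
\gamma' = t\gamma + W(0).
\]
\end{cor}

\begin{proof}
By~\eqref{Epair}, the new pair is the $1$-shift of $(A^+, \bh^+)$. Combine
\eqref{Eplus} with Proposition~\ref{Pghh}(2).
\end{proof}

\section{Comparing a tree with the star: Theorem~\ref{Tstar}}\label{Sstar}

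For $j \in \Z$, let $\cK_j$ be the set of nonnegative real linear
combinations of the polynomials $t^a s^b$, where $a,b \geq 0$ and $2a + b
\geq j$. Then
\[
\cK_{j+1} \subseteq \cK_j, \qquad \cK_i \cK_j \subseteq \cK_{i+j}, \qquad
t \in \cK_2, \qquad 2t + 1 = \tfrac12 s + \tfrac32 t \in \cK_1 .
\]
We also need a cone that contains $W$. Corollary~\ref{Cmove} suggests
generating it from $1$ and $(\lambda - 1)^2$ by the operator $\Lambda$.

\begin{definition}
For $k \geq 1$, let $E_k := \Lambda^{k-1} \big( (\lambda - 1)^2 \big)$. For
$j \in \Z$, let $\cM_j$ be the set of finite sums
\[
g_0 + \sum_{k \geq 1} g_k E_k, \qquad g_0 \in \cK_{j-1}, \quad g_k \in
\cK_{j-k} \ \ (k \geq 1).
\]
\end{definition}

Clearly $\cK_i \cM_j \subseteq \cM_{i+j}$, and $1, E_1 \in \cM_1$. The next
lemma is the central step in the proof of Theorem~\ref{Tstar}.

\begin{lemma}\label{Lcone}
Let $U \in \cM_i$ and $U' \in \cM_j$. Then:
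\begin{enumerate}
\item $\Lambda U \in \cM_{i+1}$;
\item $\langle U, U' \rangle \in \cK_{i+j-2}$;
\item $U(0)$, $U(1)$, and the coefficient of $\lambda^2$ in $U$ all lie in
$\cK_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\Lambda 1 = s$ and $\Lambda E_k = E_{k+1}$.

By induction, $E_k = t^{k-1} (\lambda - k)^2 + \varepsilon_k$, where
$\varepsilon_1 = 0$ and $\varepsilon_{k+1} = s \varepsilon_k + 2k^2
t^{k-1}$. Thus
\[
\varepsilon_k = 2 \sum_{a=1}^{k-1} a^2\, t^{a-1} s^{k-1-a} .
\]
The summand with index $a$ lies in $\cK_{k+a-3}$, so $\varepsilon_k \in
\cK_{k-2}$. Since $s - t = 2$, we also have $s^{k-1} - t^{k-1} = 2
\sum_{a=1}^{k-1} t^{a-1} s^{k-1-a}$. Subtracting removes the summand with
$a = 1$:
\begin{equation}\label{Ekey}
\varepsilon_k + t^{k-1} = s^{k-1} + 2 \sum_{a=2}^{k-1} (a^2 - 1)\, t^{a-1}
s^{k-1-a} \ \in\ \cK_{k-1}, \qquad k \geq 1 .
\end{equation}

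By bilinearity, (2) reduces to the three claims
\[
\langle 1,1 \rangle = 0, \qquad \langle 1, E_k \rangle \in \cK_{k-1},
\qquad \langle E_k, E_l \rangle \in \cK_{k+l-2}.
\]
The first two are clear, as $\langle 1, E_k \rangle = t^{k-1}$. For the
third, \eqref{Eform} gives
\[
\langle E_k, E_l \rangle = (k-l)^2 t^{k+l-2} + t^{k-1} \varepsilon_l +
t^{l-1} \varepsilon_k .
\]
If $k, l \geq 2$, each term lies in $\cK_{k+l-2}$. For instance, $t^{k-1}
\varepsilon_l \in \cK_{2k+l-4}$ and $2k + l - 4 \geq k+l-2$. If $k = l =
1$, the sum is zero. If $k \geq 2$ and $l = 1$, the sum is $\varepsilon_k +
(k-1)^2 t^{k-1}$, which lies in $\cK_{k-1}$ by~\eqref{Ekey}. By symmetry,
this proves (2).

For (3), the last two quantities are $\langle U, E_1 \rangle$ and $\langle
U, 1 \rangle$, so (2) applies. The claim about $U(0)$ holds because $E_k(0)
= \varepsilon_k + k^2 t^{k-1} \in \cK_{k-1}$, again by~\eqref{Ekey}.
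\end{proof}

\begin{prop}\label{Ptree}
The invariants of any rooted tree with $m$ edges satisfy
\[
\kappa - s^m \in \cK_m, \qquad W \in \cM_m, \qquad \gamma \in \cK_{m-2}.
\]
In particular, $\kappa \in \cK_m$.
\end{prop}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial.

Suppose the root has degree at least two. Then the tree is glued from two
smaller rooted trees, with $m_1 + m_2 = m$ edges. The claims follow from
Proposition~\ref{Pghh}(1), Lemma~\ref{Lcone}(2), and the identity
\[
\kappa_1 \kappa_2 - s^m = (\kappa_1 - s^{m_1}) \kappa_2 + s^{m_1} (\kappa_2
- s^{m_2}).
\]

Otherwise the tree arises as in Corollary~\ref{Cmove} from a rooted tree
with $m-1$ edges and invariants $\kappa, W, \gamma$. By induction and
Lemma~\ref{Lcone}, we have $w_2, W(0) \in \cK_{m-2}$, $\Lambda W \in
\cM_m$, and $\kappa, t\gamma \in \cK_{m-1}$. Therefore
\begin{align*}
\kappa' - s^m &= s(\kappa - s^{m-1}) + 2t w_2 \in \cK_m, \\
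W' &= \Lambda W + \kappa E_1 + 2t\gamma \in \cM_m, \\
\gamma' &= t\gamma + W(0) \in \cK_{m-2}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstar}]
\textbf{Step 1.}
We show by induction on $n \geq 1$ that $p_T - p_{S_n} \in \cK_m$. This is
trivial for $n=1$. Let $T'$ be obtained by attaching a pendant node to a
node $v$ of $T$, and let $\kappa, W$ belong to $(T,v)$. The star $S_n$,
rooted at its center, has pair $(sI, \be)$. So its first invariant is
$s^m$, and its second vanishes at $\lambda = 1$. Apply
Corollary~\ref{Cclique} with $r=1$ to both trees, and subtract:
\[
p_{T'} - p_{S_{n+1}} = s (p_T - p_{S_n}) + t W(1) + (2t+1)(\kappa - s^m).
\]
All three terms lie in $\cK_{m+1}$, by induction, Proposition~\ref{Ptree}
and Lemma~\ref{Lcone}(3).\medskip

\noindent \textbf{Step 2.}
The number $d_k(T)$ is the coefficient of $x^k$ in $2^{2-n} p_T(2x)$. The
substitution $t = 2x$ turns $t^a s^b$ into a positive multiple of $x^a
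(1+x)^b$. If $2k \leq n \leq 2a + b + 1$, then $\binom{b}{k-a} \geq
\binom{b}{k-a-1}$. So Step 1 gives the first inequality
in~\eqref{Eincr}.\medskip

\noindent \textbf{Step 3.}
It remains to treat the star. Its peak was found in~\cite{Collins}; we
check the strict inequality. By~\eqref{Erecover}, $p_{S_n} = m(2t+1)
s^{m-1} - t s^m$. Hence
\[
2^{2-n} p_{S_n}(2x) = m (1+x)^{m-1} + 4x \big( m (1+x)^{m-1} - (1+x)^m
\big),
\]
and so
\begin{equation}\label{Estar}
d_k(S_n) = m \binom{m-1}{k} + 4(m-k) \binom{m}{k-1}
= \frac{(n-1-k)(n+3k)}{n} \binom nk .
\end{equation}
Let $1 \leq k \leq m/2$, and pass from $k-1$ to $k$ in the middle
expression. The first summand does not decrease. The second increases
strictly. This is clear for $k=1$, and for $k \geq 2$ it is multiplied by
$\frac{m-k}{k-1} \cdot \frac{m-k+2}{m-k+1} > 1$.

The only case left is $n = 2k$ with $k \geq 2$. Here \eqref{Estar} gives
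\[
\frac{d_k(S_n)}{d_{k-1}(S_n)} = \frac{5k^2 - 5}{5k^2 - 3k} > 1 . \qedhere
\]
\end{proof}

\begin{example}
The path $P_3$, rooted at an end, has $\kappa = s^2 + 2t$ and $W = sE_1 +
E_2$. Thus $W(1) = s$, and Step 1 gives
\[
p_{P_4} - p_{S_4} = ts + 2t(2t+1) = 2ts + 3t^2 \in \cK_3 .
\]
This agrees with $p_{P_4} = 12 + 32t + 20t^2 - t^4$ and $p_{S_4} = 12 + 28t
+ 15t^2 - t^4$.
\end{example}

\section{Determinant, cofactor-sum, and the upper bound:
Theorems~\ref{Tmain},~\ref{Tcof}}\label{Scof}

We use two classical facts. For the first, see e.g.~\cite{Branden}. The
second is due to Darroch~\cite{Darroch}.

\begin{lemma}\label{Lclassical}
Let $F(t) = \sum_{k=0}^m f_k t^k = \prod_{i=1}^m (t + \theta_i)$, with all
$\theta_i > 0$.
\begin{enumerate}
\item \emph{(Newton.)} For $1 \leq k \leq m-1$, we have
$f_k^2 \geq \big( 1 + \frac1k \big) \big( 1 + \frac{1}{m-k} \big) f_{k-1}
f_{k+1}$.
\item \emph{(Darroch.)} Every peak of $f_0, \dots, f_m$ is $\lfloor \mu
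\rfloor$ or $\lceil \mu \rceil$, where $\mu := \sum_i (1 +
\theta_i)^{-1}$.
\end{enumerate}
\end{lemma}

Below, coefficients with indices outside the natural range are zero.

\begin{proof}[Proof of Theorem~\ref{Tcof}]
Let $-\theta_1, \dots, -\theta_m < 0$ be the eigenvalues of the compression
of $M$ to $\be^\perp$. Take the orthonormal basis consisting of
$\be/\sqrt n$ and eigenvectors of this compression. In this basis $M$ has
diagonal $(\sigma, -\theta_1, \dots, -\theta_m)$ and first row $(\sigma,
\beta_1, \dots, \beta_m)$, say. All other entries outside the first column
vanish. Since $\tr M = 0$,
\[
\sum_i \theta_i = \sigma = \frac{\be^T M \be}{n} \geq \frac m4 .
\]
Set $F := \prod_i (t + \theta_i)$ and $F_i := F/(t + \theta_i)$. Computing
in this basis,
\begin{equation}\label{Earrow}
\cof(tI - M) = nF, \qquad
-\det(tI - M) = (\sigma - t) F + \sum_{i=1}^m \beta_i^2 F_i .
\end{equation}

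By Newton's inequalities, the ratios $\rho_k := f_{k-1}/f_k$ satisfy $0 =
\rho_0 < \rho_1 < \cdots < \rho_m = \sigma$. So $f_k > f_{k-1}$ for $0 \leq
k \leq k_0$, and $f_k \leq f_{k-1}$ for $k > k_0$. The coefficient of $t^k$
in $(\sigma - t)F$ is
\[
b_k := \sigma f_k - f_{k-1} = f_k (\sigma - \rho_k), \qquad 0 \leq k \leq
m.
\]
Fix $i$, and let $y_k$ be the coefficients of $F_i$. They are log-concave,
and
\begin{equation}\label{Efy}
f_k - f_{k-1} = \theta_i (y_k - y_{k-1}) + (y_{k-1} - y_{k-2}).
\end{equation}

First suppose $k_0 < k \leq m-1$. Then $f_k \leq f_{k-1}$ and $0 < \sigma -
\rho_k < \sigma - \rho_{k-1}$, so $b_k < b_{k-1}$. If $y_k > y_{k-1}$, then
$y_{k-1} > y_{k-2}$ by log-concavity, and \eqref{Efy} would give $f_k >
f_{k-1}$. So $y_k \leq y_{k-1}$ for every $i$, and \eqref{Earrow} gives
$a_k < a_{k-1}$.

Next suppose $1 \leq k \leq k_0 - 1$, so that $f_{k+1} > f_k$. Newton's
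inequality gives
\[
\frac{f_k}{f_{k-1}} > \Big( 1 + \frac1k \Big) \Big( 1 + \frac{1}{m-k} \Big)
> 1 + \frac4m .
\]
Hence $b_k - b_{k-1} \geq \sigma (f_k - f_{k-1}) - f_{k-1} > 0$. If $y_k <
y_{k-1}$, then $y_{k+1} \leq y_k$, and \eqref{Efy} with $k+1$ in place of
$k$ would give $f_{k+1} < f_k$. So $y_k \geq y_{k-1}$ for every $i$, and
$a_k > a_{k-1}$.
\end{proof}

To apply Theorem~\ref{Tcof}, we identify the numbers $\theta_i$. The next
lemma is essentially known: see Merris~\cite{Merris} for trees, and Bapat
and Sivasubramanian~\cite{BS} for block graphs.

\begin{lemma}\label{Lcompress}
Let $G$ be a block graph. Then $D_G$ is negative definite on $\be^\perp$,
and the eigenvalues $-\theta_1, \dots, -\theta_m$ of its compression to
$\be^\perp$ satisfy $\sum_i \theta_i^{-1} = m$. If $G$ is a tree, then the
numbers $2/\theta_i$ are the nonzero eigenvalues of its Laplacian $L$.
\end{lemma}

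\begin{proof}
For each block $B$, choose an orthonormal basis of the space of vectors
that are supported on $B$ and have sum zero. There are $\sum_B (|B| - 1) =
m$ such vectors in all. Let them be the columns of a matrix $Q$.

On a block, $D_G$ restricts to $J - I$. For distinct blocks $B, B'$, there
is a cut-vertex $v$ with $\dist(i,j) = \dist(i,v) + \dist(v,j)$ for all $i
\in B$ and $j \in B'$. These two facts give $Q^T D_G Q = -I$. So the
columns of $Q$ form a basis of $\be^\perp$. In the orthonormal basis given
by the columns of $Q(Q^TQ)^{-1/2}$, the compression of $D_G$ is
$-(Q^TQ)^{-1}$. Finally, $\tr Q^TQ = m$, and $QQ^T = L/2$ for a tree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Claplace}]
Apply Theorem~\ref{Tcof} to $M = D_T/2$, for which $a_k = d_k(T)/4$. Let
$\nu_1, \dots, \nu_m$ be the nonzero eigenvalues of $L$. By
Lemma~\ref{Lcompress} and~\eqref{Earrow}, $F = \prod_i (t + \nu_i^{-1})$,
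which is a positive multiple of $\det(I + tL)$. This gives the first
assertion. The second follows from Darroch's theorem, since $\sum_i
\nu_i/(1 + \nu_i) = \mu(T)$.
\end{proof}

We now bound $\mu(T)$. The proof uses the standard recursion for the
resolvent of a tree. The inequality in Step 2 is an instance of Thomson's
principle for electrical networks.

\begin{prop}\label{Pmean}
If $T$ is a tree with $n \geq 2$ nodes and $\ell$ pendant nodes, then
\[
\mu(T) < \Big( 1 - \frac{1}{\sqrt5} \Big) n - \frac{3}{10} -
\frac{\ell}{110}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1.}
For adjacent nodes $i \sim j$, let $T_{ij}$ be the component containing $i$
after the edge $\{i,j\}$ is deleted. Let $R_{ij} > 0$ be the $(i,i)$ entry
of $(I + L(T_{ij}))^{-1}$. Restoring the edge adds $(\be_i - \be_j)(\be_i -
\be_j)^T$ to the Laplacian, and $L$ is the sum of these rank-one matrices
over all edges. So the Sherman--Morrison formula gives
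\begin{equation}\label{Emu}
\mu(T) = \tr \big( L(I+L)^{-1} \big)
= \sum_{\{i,j\} \in E(T)} \frac{R_{ij} + R_{ji}}{1 + R_{ij} + R_{ji}} .
\end{equation}

Let $i$ have degree $\delta$ in $T$. The $(i,i)$ entry of $I + L(T_{ij})$
is $\delta$. Deleting row and column $i$ leaves the direct sum of the
matrices $I + L(T_{ki}) + \be_k \be_k^T$, over $k \sim i$ with $k \neq j$.
The inverse of the $k$th summand has $(k,k)$ entry $R_{ki}/(1 + R_{ki})$.
Taking a Schur complement,
\begin{equation}\label{Erec}
\frac{1}{R_{ij}} = 1 + \sum_{k \sim i,\ k \neq j} \frac{1}{1 + R_{ki}} .
\end{equation}

\noindent \textbf{Step 2.}
Let $z \in \R$, and write $1$ as the sum of $1 - (\delta - 1) z$ and
$\delta - 1$ copies of $z$. The Cauchy--Schwarz inequality and~\eqref{Erec}
give
\[
R_{ij} \leq (1 - (\delta - 1) z)^2 + z^2 \sum_{k \sim i,\ k \neq j} (1 +
R_{ki}).
\]
Summing over the $\delta$ neighbors $j$ of $i$,
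\begin{equation}\label{Enode}
\sum_{j \sim i} R_{ij} \leq 1 + (\delta - 1)(1 - \delta z)^2 + (\delta - 1)
z^2 \sum_{k \sim i} R_{ki} .
\end{equation}

Let $\eta := (7 - 3\sqrt5)/2 = 0.14589\ldots$. Choose $z = z_\delta$ as in
the table, and set $\xi_\delta := (\delta - 1)(1 - \delta z_\delta)^2$.
\[
\begin{array}{c|cccccc}
\delta & 1 & 2 & 3 & 4 & 5 & \geq 6 \\ \hline
z_\delta & 0 & (3 - \sqrt5)/2 & 0.27 & 0.22 & 0.19 & 1/\delta \\
(\delta - 1) z_\delta^2 & 0 & \eta & 0.1458 & 0.1452 & 0.1444 & \leq 5/36\\
\xi_\delta & 0 & 9 - 4\sqrt5 & 0.0722 & 0.0432 & 0.01 & 0
\end{array}
\]
In every case $(\delta - 1) z_\delta^2 \leq \eta$. Also $\xi_2 =
0.05572\ldots$, so $\xi_\delta \leq \xi_2$ unless $\delta = 3$.\medskip

\noindent \textbf{Step 3.}
Let $R$ be the sum of $R_{ij}$ over all ordered pairs of adjacent nodes.
Since $\sum_i (\deg i - 2) = -2$, there are at most $\ell$ nodes of degree
three. Summing~\eqref{Enode} over all nodes therefore gives
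\[
(1 - \eta) R \leq \sum_i (1 + \xi_{\deg i}) \leq (1 + \xi_2) n - (2\xi_2 -
\xi_3) \ell .
\]
Here $1 + \xi_2 = 10 - 4\sqrt5 = (\sqrt5 - 1)(1 - \eta)$, and $(2\xi_2 -
\xi_3)/(1 - \eta) > 0.0392/0.8542 > 1/22$. Hence
\[
R \leq (\sqrt5 - 1) n - \ell/22 .
\]
On $y \geq 0$, the concave function $y/(1+y)$ lies below its tangent at $y
= \sqrt5 - 1$. There it has value $1 - 1/\sqrt5$ and slope $1/5$. So
by~\eqref{Emu},
\begin{align*}
\mu(T) &\leq (n-1) \Big( 1 - \frac{1}{\sqrt5} \Big) + \frac{R -
(n-1)(\sqrt5 - 1)}{5} \\
&\leq \Big( 1 - \frac{1}{\sqrt5} \Big) n - \frac{6 - 2\sqrt5}{5} -
\frac{\ell}{110}.
\end{align*}
Since $(6 - 2\sqrt5)/5 = 0.3055\ldots$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By~\eqref{Eincr}, no peak is smaller than $\lfloor n/2 \rfloor$. By
Corollary~\ref{Claplace}, no peak exceeds $\lceil \mu(T) \rceil$. Now apply
Proposition~\ref{Pmean}.
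\end{proof}

\section{The peak for block graphs: Theorem~\ref{Tblock}}\label{Sblock}

For block graphs one works with the unnormalized coefficients $c_k(G)$.
Abiad et al.\ asked in \cite[Question 1.2]{ABHKK} whether these are
unimodal, and where they peak. They proved unimodality, and found the peak
for several families of small diameter with blocks of equal size. To the
best of our knowledge, the expectation that the peak lies roughly between
$n/3$ and $n/2$ also originates in that paper. We determine the exact
bounds.

\begin{utheorem}\label{Tblock}
Let $G$ be a block graph on $n \geq 3$ nodes. Every peak $k$ of $c_0(G),
\dots, c_{n-2}(G)$ satisfies
\[
\Big\lfloor \frac n3 \Big\rfloor \leq k \leq \Big\lfloor \frac{n-1}{2}
\Big\rfloor .
\]
For every $n \geq 3$, the star $S_n$ attains the lower bound and $K_n$
attains the upper bound.
\end{utheorem}

The lower bound again comes from a comparison inside a cone. For $j \in
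\Z$, let $\cC_j$ be the set of nonnegative real linear combinations of the
polynomials $t^a s^b$, where $a, b \geq 0$ and $3a + b \geq j$. The role of
the star is played by the \textit{windmill} $G^\circ$, which has the same
blocks as $G$, all glued at a single node.

\begin{prop}\label{Pwindmill}
For every block graph $G$, we have $p_G - p_{G^\circ} \in \cC_m$.
\end{prop}

\subsection{Proofs}

As before, $\cC_{j+1} \subseteq \cC_j$ and $\cC_i \cC_j \subseteq
\cC_{i+j}$. Now $t \in \cC_3$, while $u = (s+t)/2$ and $2t+1$ lie in
$\cC_1$.

\begin{lemma}\label{Lcone3}
\begin{enumerate}
\item For all $r \geq 1$, we have $\pi_r \in \cC_r$.
\item If $\sum_k y_k t^k \in \cC_j$ and $1 \leq k \leq (j+1)/3$, then
\[
y_k - y_{k-1} \geq \frac{j + 1 - 3k}{2k}\, y_{k-1} \geq 0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expand $2^r \pi_r = (s+t)^r + 2r (s+t)^{r-1}$ by the binomial theorem.
Every term except $2r s^{r-1}$ lies in $\cC_r$. Adding to this the term $r
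t s^{r-1}$ of $(s+t)^r$ gives $r s^r \in \cC_r$.

(2) By linearity, it suffices to consider $t^a s^b$ with $3a + b \geq j$.
The claim is clear if $y_{k-1} = 0$. Otherwise $k > a$, and $y_k - y_{k-1}
= \frac{3a + b + 1 - 3k}{2(k-a)}\, y_{k-1}$.
\end{proof}

For a block $B$ of $G$, put $r_B := |B| - 1$, so that $\sum_B r_B = m$. Let
$\Pi_G := \prod_B \pi_{r_B}$, which lies in $\cC_m$. Let $\cN_j$ be the set
of finite sums of terms $y (\lambda - a)^2$, with $a \in \R$ and $y \in
\cC_{j-1}$. If $N \in \cN_i$ and $N' \in \cN_j$, then by~\eqref{Eform},
\begin{equation}\label{EN}
\langle N, N' \rangle \in \cC_{i+j-2}, \qquad \langle N, 1 \rangle \in
\cC_{i-1}, \qquad N(a) \in \cC_{i-1} \quad (a \in \R).
\end{equation}

\begin{lemma}\label{Lblock}
The invariants of any rooted block graph $(G,v)$ satisfy
\[
\kappa - \Pi_G \in \cC_m, \qquad
W = N + g \ \text{ with } N \in \cN_m,\ g \in \cC_{m-2}, \qquad
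\gamma \in \cC_{m-3}.
\]
\end{lemma}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial. If $v$ is a cut-vertex,
then $G$ is glued from two smaller rooted block graphs. The claims then
follow from Proposition~\ref{Pghh}(1) as in the proof of
Proposition~\ref{Ptree}, since $\langle W_1, W_2 \rangle \in \cC_{m-3}$
by~\eqref{EN}.

So suppose $v$ lies in a single block $\{ v, v_1, \dots, v_r \}$. Deleting
the edges of this block leaves $v$ and rooted block graphs $(G_i, v_i)$.
Say $G_i$ has $n_i$ nodes, so that $\sum_i n_i = m$. Let its invariants be
$\kappa_i$, $W_i = N_i + g_i$ and $\gamma_i$, as given by the induction
hypothesis. Put $\alpha_i := t \langle N_i, 1 \rangle$ and $\omega_i :=
t\gamma_i + N_i(0)$. Then
\[
\alpha_i \in \cC_{n_i + 1}, \qquad \kappa_i \in \cC_{n_i - 1}, \qquad
\omega_i \in \cC_{n_i - 2}, \qquad g_i \in \cC_{n_i - 3}.
\]

\noindent \textbf{Step 1.}
By~\eqref{Epair}, the pair of $(G,v)$ is
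\[
A = \Big( \bigoplus_i (A_i^+ + J) \Big) + J, \qquad
\bh = \Big( \bigoplus_i \bh_i^+ \Big) + \be .
\]
So it is obtained by taking the $\frac12$-shift of each extended pair
$(A_i^+, \bh_i^+)$, then the direct sum, and then one more $\frac12$-shift.
By~\eqref{Eplus} and Proposition~\ref{Pghh}(2), the first operation yields
the invariants
\[
\kappa_i^* = u \kappa_i + \alpha_i, \qquad
W_i^* = N_i^* + u g_i + \omega_i, \qquad
\gamma_i^* = g_i + \omega_i .
\]
Here $\kappa_i^* \in \cC_{n_i}$, and
\[
N_i^* := t N_i(\lambda - \tfrac12) + \kappa_i (\lambda - \tfrac12)^2 \in
\cN_{n_i}, \qquad \langle N_i^*, 1 \rangle = \kappa_i + \alpha_i \in
\cC_{n_i - 1}.
\]
Let $Z := \prod_i \kappa_i^*$. Let $Z_i$ and $Z_{ij}$ denote this product
with the indicated factors omitted. The other two operations give
\begin{align}
\kappa &= Z + \sum_i (\kappa_i + \alpha_i) Z_i, \label{Ebk}\\
\gamma &= \sum_i (g_i + \omega_i) Z_i + \sum_i \sum_{j \neq i} (u g_i +
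\omega_i)(\kappa_j + \alpha_j) Z_{ij} + \sum_{i<j} \langle N_i^*, N_j^*
\rangle Z_{ij}, \label{Ebg}\\
W &= \sum_i Z_i\, N_i^*(\lambda - \tfrac12) + g, \qquad \text{where } g :=
\gamma + \sum_i (u g_i + \omega_i) Z_i . \label{Ebw}
\end{align}
Every term of~\eqref{Ebg} lies in $\cC_{m-3}$, and the first sum
in~\eqref{Ebw} lies in $\cN_m$. It remains to treat $\kappa$ and
$g$.\medskip

\noindent \textbf{Step 2.}
Expand~\eqref{Ebk}. Each term has one factor for each $i$, namely
$\alpha_i \in \cC_{n_i+1}$, or $u\kappa_i \in \cC_{n_i}$, or $\kappa_i \in
\cC_{n_i - 1}$. At most one factor is of the third kind. So every term that
contains some $\alpha_i$ lies in $\cC_m$. The remaining terms add up to
\[
(u^r + r u^{r-1}) \prod_i \kappa_i = \pi_r \prod_i \kappa_i .
\]
Now $\Pi_G = \pi_r \prod_i \Pi_{G_i}$, and both $\Pi_{G_i}$ and $\kappa_i -
\Pi_{G_i}$ lie in $\cC_{n_i - 1}$. By Lemma~\ref{Lcone3}(1), it follows
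that $\kappa - \Pi_G \in \cC_m$. In particular, $\kappa \in \cC_m$.\medskip

\noindent \textbf{Step 3.}
Set $H_i := Z_i + \sum_{j \neq i} (\kappa_j + \alpha_j) Z_{ij}$. Regrouping
\eqref{Ebg} and~\eqref{Ebw},
\begin{equation}\label{Eg}
g = \sum_i \omega_i (H_i + Z_i) + \sum_i g_i (u H_i + Z_i) + \sum_{i<j}
\langle N_i^*, N_j^* \rangle Z_{ij} .
\end{equation}
The polynomial $H_i$ is the expression~\eqref{Ebk} with $G_i$ left out, and
is $1$ if $r=1$. The polynomial $u H_i + Z_i$ is the expression~\eqref{Ebk}
with $G_i$ replaced by a single node, for which $\kappa_i = 1$ and
$\alpha_i = 0$. So Step 2 gives
\[
H_i \in \cC_{m - n_i}, \qquad uH_i + Z_i \in \cC_{m - n_i + 1}.
\]
Hence every term of~\eqref{Eg} lies in $\cC_{m-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pwindmill}]
Every block graph is built from a single node by successively attaching
cliques, so we induct on the number of blocks. Let $G'$ be obtained by
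gluing $K_{r+1}$ to $G$ at $v$, and let $\kappa, W$ belong to $(G,v)$.
By~\eqref{Eclique} and Proposition~\ref{Pghh}(1), the windmill $G^\circ$,
rooted at its common node, has invariants
\begin{equation}\label{Ewind}
\Pi_G, \qquad \sum_B r_B Y_B\, (\lambda - 1)^2, \qquad 0, \qquad
\text{where } Y_B := \frac{\Pi_G}{t + r_B + 1}.
\end{equation}
Apply Corollary~\ref{Cclique} to $G$ and to $G^\circ$, and subtract:
\[
p_{G'} - p_{(G')^\circ} = \pi_r (p_G - p_{G^\circ}) + r u^{r-1} \big( tW(1)
+ (2t+1)(\kappa - \Pi_G) \big).
\]
By Lemma~\ref{Lblock} and~\eqref{EN}, $W(1) \in \cC_{m-2}$ and $\kappa -
\Pi_G \in \cC_m$. So the right-hand side lies in $\cC_{m+r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tblock}]
For $n=3$ the distance polynomial is $4 + 6t - t^3$ or $2 + 3t - t^3$, and
the theorem holds. So assume $m \geq 3$.\medskip

\noindent \textbf{Step 1: the lower bound.}
Let $1 \leq k \leq (m+1)/3$. We show that $c_k(G) > c_{k-1}(G)$. By
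Proposition~\ref{Pwindmill} and Lemma~\ref{Lcone3}(2), it suffices to do so
for $G^\circ$. By \eqref{Erecover}, \eqref{Ewind} and $\sum_B r_B = m$,
\[
p_{G^\circ} = (2t+1) \sum_B r_B Y_B - t \Pi_G
= \sum_B r_B \Big( \frac{s Y_B}{2} + \frac{(\tau_B - t)\, t Y_B}{m} \Big),
\]
where $\tau_B := \frac{3m}{2} - r_B - 1 \geq \frac m2 - 1 > 0$. We have
$Y_B = u^{r_B - 1} \prod_{B' \neq B} \pi_{r_{B'}} \in \cC_{m-1}$. So $sY_B
\in \cC_m$, and this term contributes a nonnegative amount to $c_k -
c_{k-1}$.

Let $y_0, \dots, y_{m-1} > 0$ be the coefficients of $Y_B$. The
corresponding difference of coefficients of $(\tau_B - t)\, t Y_B$ is
\[
\Delta := \tau_B (y_{k-1} - y_{k-2}) - (y_{k-2} - y_{k-3}).
\]
If $k=1$, then $\Delta = \tau_B y_0 > 0$. Let $k \geq 2$. Since $m \geq
3k-1$, we have $\tau_B \geq \frac32 (k-1)$, and Lemma~\ref{Lcone3}(2) gives
$y_{k-1} - y_{k-2} \geq y_{k-2}/(k-1)$. Hence $\Delta \geq y_{k-2}/2 >
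0$.\medskip

\noindent \textbf{Step 2: the upper bound.}
By Lemma~\ref{Lcompress}, Theorem~\ref{Tcof} applies to $M = D_G$, and
$f_1/f_0 = \sum_i \theta_i^{-1} = m$. By Newton's inequalities, the
quantity
\[
\frac{k f_k}{(m-k+1) f_{k-1}}, \qquad 1 \leq k \leq m,
\]
is nonincreasing in $k$, and it equals $1$ at $k=1$. So $f_k \leq f_{k-1}$
whenever $2k \geq n$. Thus $k_0 \leq \lfloor (n-1)/2 \rfloor$, and
Theorem~\ref{Tcof} gives the upper bound. It also shows that the sequence
$c_k(G)$ is unimodal.\medskip

\noindent \textbf{Step 3: sharpness.}
From $p_{K_n} = (n - 1 - t)(t+1)^{n-1}$ we get $c_k(K_n) = (n-1-k) \binom
nk$. For $k = \lfloor (n-1)/2 \rfloor$,
\[
\frac{c_k(K_n)}{c_{k-1}(K_n)} = \frac{n-1-k}{k} \cdot \frac{n-k+1}{n-k} >
1,
\]
so $K_n$ attains the upper bound. For the star, let $k = \lfloor n/3
\rfloor$. By~\eqref{Estar},
\[
\frac{c_{k+1}(S_n)}{c_k(S_n)} =
\frac{(n-k)(n-k-2)(n+3k+3)}{2(k+1)(n-k-1)(n+3k)} .
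\]
For $n = 3k$, $3k+1$ and $3k+2$, this equals
\[
\frac{2k^2 - k - 1}{2k^2 + k - 1}, \qquad
\frac{12k^3 + 8k^2 - 3k - 2}{12k^3 + 14k^2 + 2k}, \qquad
\frac{6k^2 + 5k}{6k^2 + 5k + 1},
\]
respectively. Each is less than $1$, so $S_n$ attains the lower bound.
\end{proof}

\end{document}
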